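# A Universal Number of Feedback Bits Makes Beamforming Achieve Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limited feedback systems usually beamform, although the transmitter could instead use an input covariance of higher rank, as a space-time code does. This paper asks when beamforming loses nothing. We consider a Rayleigh fading channel with one receive antenna, a coherent receiver and $B$ bits of feedback, with the quantizer and the covariances optimized jointly. We prove that there is an absolute constant $B_0$ such that, for $B\ge B_0$, every capacity-achieving codebook consists of beamformers. The constant does not depend on the number of transmit antennas, the SNR or the spatial correlation. For i.i.d. fading with $4\le 2^B\le N_t$, we prove that antenna selection is optimal among all feedback schemes, which gives the capacity in closed form. One bit is not enough.

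## I. Introduction

A multi-antenna transmitter that knows the channel to a single-antenna receiver should beamform. A transmitter that knows only the statistics should in general spread its power over several directions. Practical systems lie in between, with a few bits of channel information per fading block.

Most work on this regime assumes beamforming and designs the beams [1]–[3]. The capacity, however, is a maximum over codebooks of covariance matrices of any rank [4], [5], and this maximization is not concave. Santipach and Honig [6] showed that random beamforming codebooks are optimal in a large-system limit. Jafar and Srinivasa [7] gave necessary and sufficient conditions for beamforming to be optimal for a *given* quantizer, and checked them for examples such as antenna selection.

Lin, Raghavan and Veeravalli [8] posed the question as whether one should code across time. For codebooks formed as a product of eigenbases and power allocations, they showed that rank one is optimal if there are at least $N_t$ power allocations. With fewer, they proved optimality for the average SNR, and their simulations suggested that rank one also remains optimal for mutual information in practice. These results do not show that any fixed feedback budget makes beamforming exactly optimal among all codebooks.

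***Contributions:***

- We prove that *a universal number of bits suffices*. Once $B\ge B_0$, beamforming achieves capacity exactly, for every array size, SNR and correlation (Theorem 1).
- For i.i.d. fading with $4\le 2^B\le N_t$, we determine the capacity (Theorem 2). The role of antenna selection, and the exception at one bit, were found in [7] for a fixed quantizer. Our contribution is the converse over all quantizers.

The proof of Theorem 1 is by contradiction and gives no numerical value for $B_0$. It uses the known method of bounding integrals of subharmonic functions by means of a torsion function [9], [10], with a barrier adapted to feedback cells.

***Notations:*** We write $\dagger$ for the conjugate transpose, $|\cdot|$ for the Euclidean norm and $e_i$ for the standard basis. Gradients are real gradients, logarithms are natural, and $E_1(x)=\int_x^\infty e^{-s}s^{-1}ds$. The letters $c,C$ denote positive constants that may change between lines. When we argue along a sequence, they do not depend on the index.

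## II. System Setup

### A. Spatial Correlation

The received symbol is $y=\sqrt\rho\,h^\dagger x+n$, where $x\in\mathbb C^{N_t}$ and $n\sim\mathcal{CN}(0,1)$. The channel $h\sim\mathcal{CN}(0,\Sigma)$ is constant over a block and independent between blocks. We write $\mathbf P$ and $\mathbf E$ for probability and expectation over $h$. We assume only that $\operatorname{rank}\Sigma\ge2$, since otherwise one fixed beam is optimal.

### B. Channel State Information and Signaling

The receiver knows $h$ and returns one of $N=2^B$ indices. Index $j$ selects a covariance $Q_j\succeq0$ with $\operatorname{Tr}Q_j\le1$. Under this per-block power constraint, the capacity is [4], [5]

$$C_B=\max_{Q_1,\dots,Q_N}\mathbf E\log\Big(1+\rho\max_j h^\dagger Q_jh\Big).\tag{1}$$

A rank-one $Q_j$ is a beamformer. For one receive antenna and Gaussian symbols, the objective in [8] is that of (1), up to a positive factor and a rescaling of $\rho$.

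## III. Optimal Signaling Schemes

**Theorem 1.** *There is an absolute constant $B_0$ such that, for all $N_t$, $\Sigma$, $\rho>0$ and $B\ge B_0$, every maximizer of (1) consists of rank-one matrices.*

*Proof:* See Section IV.

**Theorem 2.** *Let $\Sigma=I$. If $4\le N\le N_t$, then for every $\rho>0$ selecting the best of $N$ fixed antennas is optimal, and*

$$C_B=\sum_{k=1}^N(-1)^{k+1}\binom Nk e^{k/\rho}E_1(k/\rho).$$

*If $N=2$ and $N_t\ge3$, every beamforming codebook is strictly suboptimal for large $\rho$.*

*Proof:* See Appendix G.

## IV. Strong Optimality of Rank-One Codebooks

A codeword of higher rank can be perturbed in opposite directions. Averaged over the two directions, concavity of the logarithm causes a loss inside the codeword's feedback cell, while the receiver's freedom to switch codewords causes a gain on the cell boundary. We show that in a large optimal codebook the gain exceeds the loss.

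### A. Necessary Conditions

Fix an optimal codebook. Put $q_j=h^\dagger Q_jh$, $M=\max_jq_j$ and $\|h\|=\sqrt{M(h)}$. This is a seminorm, and $\|h\|\le|h|$.

Let $L_j$ be the rate lost by deleting $Q_j$, and let $G$ be the largest rate gained by appending one codeword. We have $G>0$, because $M(h)<|h|^2$ outside finitely many complex lines. An appended codeword helps a smaller codebook at least as much, so optimality gives

$$L_j\ge G>0\quad\text{for all }j.\tag{2}$$

Each codeword is therefore used with positive probability. It follows that each has trace one and is supported on the range of $\Sigma$. After restricting, rotating and scaling, we may assume

$$\Sigma=\operatorname{diag}(\Lambda,1,\lambda_3,\dots),\qquad \Lambda\ge1\ge\lambda_3\ge\dots>0,$$

and that the objective is $\mathbf E\log(z+M)$ for some $z>0$. Let $\gamma$ be the density of $h$, and write $h=h_1e_1+h'$.

Suppose that $Q=Q_1$ has rank $k\ge2$, and let $\Pi$ project onto its range. The matrix $\tilde Q=(\Pi-Q)/(k-1)\succeq0$ has trace one, and $Q+\tilde Q\preceq I$. Define

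$$q=q_1,\quad \tilde q=h^\dagger\tilde Qh,\quad f=q\tilde q,\quad p=z+q,\quad m=\max_{j\ge2}q_j,\quad R=\{q>m\},$$

$$W=\mathbf E\frac{\tilde q\,1_R}{p},\qquad V=\mathbf E\frac{f\,1_R}{p^2}\le W,\qquad S=\int_{\partial R}\frac{f\gamma}{p\,|\nabla(q-m)|}.$$

**Lemma 1.** *We have $\mathbf E[q1_R/p]=W$ and $S\le V$.*

*Proof:* See Appendix A.

Let $\psi=\tilde q1_R/(pW)$, and let $\mathbf P_*$ and $\mathbf E_*$ refer to the probability density $\psi\gamma$. On $R$ we have $\|h\|=\sqrt q$. Put $\tau_\lambda=\min(1,\|h\|/\sqrt\lambda)$.

**Lemma 2.** *Let $\nu$ be a seminorm, and take $\lambda=\Lambda$. If $\nu(e_1)=0$, one may also take $\lambda=1$. With absolute constants:*

*(a) $\mathbf E_*[\tau_\Lambda1_{\mathcal A}]\le K\,\mathbf P(\mathcal A)+C/\sqrt{\log K}$ for every event $\mathcal A$ and $K\ge2$;*

*(b) $\mathbf E_*[\tau_\lambda\nu]\le C\,\mathbf E\nu$;*

*(c) $\mathbf P_*(\nu<\delta\,\tau_\lambda\,\mathbf E\nu)\le C\sqrt\delta$ for $0<\delta<1$.*

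*Proof:* See Appendix B.

### B. Large Codebooks

Suppose that Theorem 1 is false. Then there is a sequence of the above configurations with $N\to\infty$, in which $N_t$, $\Sigma$ and $z$ may all vary. All limits below are along this sequence or a subsequence. We may assume that either $z\le1$ throughout or $z>1$ throughout.

**Lemma 3.** *(a) $q/\Lambda\to0$ in $\mathbf P_*$-probability.*

*(b) $\|e_1\|\to1$. If $\Lambda$ is bounded, then $\|x\|\to1$ uniformly over unit vectors $x\in\operatorname{span}(e_1,e_2)$.*

*(c) If $\Lambda\to\infty$ and $z\le1$, then $\Lambda\,\mathbf E\log\dfrac{z+M}{z+|h_1|^2}\to\infty$.*

*Proof:* See Appendix C.

Since $q(e_1)+q(e_2)\le1$, we may assume that one of the following cases holds. Each case fixes a direction $b$.

1. $\Lambda$ is bounded, and $b\in\{e_1,e_2\}$ has $q(b)\le1/2$.
2. $\Lambda\to\infty$, $b=e_1$ and $q(b)\le1/2$.
3. $\Lambda\to\infty$, $b=e_1$ and $q(b)>1/2$.

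In every case the variance of $b^\dagger h$ is at least $c\Lambda$.

### C. Restriction to Complex Lines

A *line* is a set $\{h+\xi b:\xi\in\mathbb C\}$. On a line, $R$ denotes the section of the cell, and $\nabla$ and $\Delta$ act in $\xi$. Let $d\sigma=ds/(p|\nabla(q-m)|)$ on the boundary of the section, where $ds$ is arc length. By the coarea formula,

$$S\ge\int_{\text{lines}}\int f\gamma\,d\sigma.\tag{3}$$

**Lemma 4.** *On almost every line where $q-m$ changes sign, there are a function $u\ge0$ and a measure $\mu\ge0$ on $R$ such that*

$$\int\varphi\,d\sigma=\int_R\Big(\frac{\varphi}{p^2}+u\,\Delta\varphi\Big)+\int_R\varphi\,d\mu\tag{4}$$

*for all compactly supported $C^1$ functions $\varphi$ with bounded Laplacian.*

*Moreover, there is a set $\mathcal G\subset R$, with $\mathbf P_*(\mathcal G)\ge3/4$ eventually, on which*

$$u\,\Delta f\ge c\,\tilde q/p\qquad\text{whenever }\ \max\{q(b),\ \tilde q(b)\,q/\tilde q\}\ge1/400.\tag{5}$$

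*Proof:* See Appendix D.

Since $f$ is subharmonic on each line, (4) is close to giving $S>V$. The remaining work is to show that the surplus exceeds the error caused by the weight $\gamma$.

In Cases 1 and 2, Lemma 3(b) gives $m(b)\to1$, so assume $m(b)\ge0.9$. Write $|x|_m=\sqrt{m(x)}$. Choose a linear functional $\ell$ with $|\ell|\le|\cdot|_m$ and $\ell(b)=|b|_m$, and define

$$x_0=x-\frac{\ell(x)}{|b|_m}\,b,\qquad J(x)=\frac1{2\pi}\int_0^{2\pi}|b+e^{i\vartheta}x_0|_m\,d\vartheta-|b|_m .$$

The function $J$ is convex, nonnegative, phase invariant and constant on lines, with $J(0)=0$. The gauge $\nu_\epsilon$ of the set $\{J\le\epsilon\}$ is therefore a seminorm with $\nu_\epsilon(b)=0$. If $\nu_\epsilon(h)>10\|h\|$, then $J(h/(10\|h\|))>\epsilon$.

**Lemma 5.** *In Cases 1 and 2, put $\omega=\min\{1,\ \|h\|(\|h\|+|b^\dagger h|)/\Lambda\}$. Then*

$$\mathbf E_*\Big[1_{\mathcal G}\Big(\frac zp+J\Big(\frac h{10\|h\|}\Big)\Big)\Big]\le C\,\mathbf E_*\omega.\tag{6}$$

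*Proof:* See Appendix E.

In Case 3 the sections may be unbounded. On each line, let $D_r$ be the disc of radius $r$ about the minimizer of $q$.

**Lemma 6.** *In Case 3 there is an absolute $a_0>0$ with the following property. On almost every line meeting $R$, and for each $t>0$ with $t^2\ge\min q$, one can choose $r\in\{t,8t\}$ so that $\operatorname{area}(R\cap D_{5r})\le a_0r^2$ implies*

$$\int_{D_{5r}}f\,d\sigma\ge\int_{R\cap D_r}\Big(\frac f{p^2}+u\,\Delta f\Big).$$

*Proof:* See Appendix F.

### D. Proof of Theorem 1

**Case 1.** Choose $j$ with $q_j(b)=m(b)\to1$. Then $Q_j-bb^\dagger\to0$ in trace norm. Hence $|b^\dagger h|\le\|h\|+\nu(h)$, where $\nu(h)^2=h^\dagger|Q_j-bb^\dagger|h$ and $\mathbf E\nu\to0$. Lemmas 2(b) and 3(a) give $\mathbf E_*\omega\to0$.

Let $b'$ be the other vector in $\{e_1,e_2\}$. Since $\ell$ has Euclidean norm at most one, $\ell(b')\to0$. For $0<t\le1/4$, the value $q(b+te^{i\vartheta}b')$ is bounded away from one from below. Lemma 3(b) therefore gives $J(tb')\to\sqrt{1+t^2}-1$.

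For each small fixed $\epsilon$, we thus eventually have $\nu_\epsilon(b')\ge1/(2\sqrt\epsilon)$, and so $\mathbf E\nu_\epsilon\ge c/\sqrt\epsilon$. If $\epsilon$ is small enough, Lemmas 2(c) and 3(a) give $\mathbf P_*(\nu_\epsilon>10\|h\|)\ge3/4$. The left side of (6) is then at least $\epsilon/2$, a contradiction.

**Case 2.** Choose $j$ with $q_j(e_1)\ge0.9$, and put $\nu=\sqrt{q(h')+q_j(h')}$, so that $\mathbf E\nu\le\sqrt2$. On $R$, the inequality $q_j<q$ implies $|h_1|+\|h\|\le C\nu$. Treating $\|h\|\le1$ and $\|h\|>1$ separately gives $\omega\le C\tau_1\nu/\sqrt\Lambda$ and $\|h\|\le1+C\tau_1\nu$. By Lemma 2(b),

$$\mathbf E_*\omega\le C/\sqrt\Lambda,\qquad \mathbf E_*\|h\|\le C.\tag{7}$$

If $z>1$, then $z/p\ge1/(1+q)$, and (7) contradicts (6). So let $z\le1$. Fix $K>0$ and put $\epsilon=K/\sqrt\Lambda$. We claim that $\mathbf E\nu_\epsilon\to\infty$.

Suppose that $\mathbf E\nu_\epsilon$ is bounded along a subsequence. Put $\zeta=\ell(h)$. Given $h'$, this variable is Gaussian with mean $\ell(h')$ and variance $m(b)\Lambda$. Its conditional density is at most $C/\Lambda$, and at most $C\Lambda^{-1}e^{-|\zeta|^2/4\Lambda}$ for $|\zeta|\ge2|\ell(h')|$. We have

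$$0\le\log\frac{z+m}{z+|\zeta|^2}\le2\Big(\frac{|h|_m}{|\zeta|}-1\Big).$$

The average of the right side over the phase of $\zeta$ is at most $2J(h/|\zeta|)$. By convexity, $J(h/t)\le\epsilon\nu_\epsilon(h)/t$ for $t\ge\nu_\epsilon(h)$. Also $J(h/t)\le3\nu_\epsilon(h)/t$ for all $t$, because $|x_0|_m-2\le J(x)\le|x_0|_m$. Integration gives

$$\mathbf E\log\frac{z+m}{z+|\zeta|^2}\le C\,\mathbf E\Big[\frac{\nu_\epsilon^2}\Lambda+\frac{\epsilon\,\nu_\epsilon\,(1+|\ell(h')|)}{\sqrt\Lambda}\Big]=O(1/\Lambda).$$

Next, $\sqrt q\le\frac34|\zeta|+\sqrt{q(h_0)}$, and $h_0$ depends only on $h'$. Hence

$$L_1\le2\,\mathbf E\big(\sqrt q/|\zeta|-1\big)_+\le C\,\mathbf Eq(h_0)/\Lambda=O(1/\Lambda).$$

Since $\zeta$ has variance at most $\Lambda$, these two bounds contradict Lemma 3(c). This proves the claim.

Lemma 2(c) with $\lambda=1$, together with (7), now gives $\mathbf P_*(\nu_\epsilon>10\|h\|)\to1$. Then (6) yields $K/2\le C$ with $C$ independent of $K$, which is false for large $K$.

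**Case 3.** Define the following quantities, all constant on lines:

$$\nu=\sqrt{q(h')+\tilde q(h')},\quad \nu_0=\min_\xi\|h+\xi e_1\|,\quad r_0=\frac{\sqrt\Lambda}{1+\nu},\quad\theta=\frac{r_0^2}{z+r_0^2}.$$

We have $\mathbf E\nu\le\sqrt2$. The minimizer of $q$ on a line has $|h_1|\le\sqrt2\,\nu$, so $\tilde q\le C(q+\nu^2)$. By Lemmas 2(b) and 3(a), $\|h\|/r_0\to0$ in $\mathbf P_*$-probability.

Suppose that $z\le1$. A norming functional $\ell$ for $\|\cdot\|$ at $e_1$ satisfies $\|h\|\le|\ell(h)|+2\nu_0$. The expectation in Lemma 3(c) is therefore at most $4\mathbf E[\nu_0/|\ell(h)|]\le C\,\mathbf E\nu_0/\sqrt\Lambda$. Thus $\mathbf E\nu_0\ge\Lambda^{-1/2}$ eventually, and Lemma 2(c) gives $\mathbf P_*(\nu_0\ge\tau_1/\Lambda)\to1$.

For either range of $z$, we can therefore choose $\eta_N\to0$ and $\Omega\subset R$, with $\mathbf P_*(\Omega)\to1$, such that on $\Omega$:

- $\|h\|\le\eta_Nr_0$;
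- if $z\le1$, then $q\ge1$ or $\nu_0^2\le q\le\Lambda^2\nu_0^2$.

For radial functions on a line, the area element is $\pi\,dq/q(b)$. On each line, consequently,

$$\int_\Omega\frac1p\le C\theta\log\Lambda,\qquad\int_\Omega\frac qp\le C\eta_N^2r_0^2\theta.\tag{8}$$

Fix a small $\eta>0$. On each line meeting $\Omega$, apply Lemma 6 with $t=\eta r_0$. Call the line *thin* if the area condition holds, and *thick* otherwise. On $D_{5r}$, the density $\gamma$ is constant up to a factor $1\pm C\eta$.

We show that thick lines are negligible. On a thick line, remove from $R\cap D_{5r}$ two small discs about the minimizers of $q$ and $\tilde q$. This leaves a set $\mathcal A$ of area at least $a_0r^2/2$, on which $q\ge cr^2$ and $\tilde q\ge c\sup_{D_{5r}}\tilde q$. Hence

$$\int_{\mathcal A}\frac qp\ge c_\eta r_0^2\theta,\qquad\int_{\mathcal A}\frac{\tilde q}p\ge c_\eta\theta\sup_{D_{5r}}\tilde q.\tag{9}$$

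If $\nu\le\Lambda^{1/8}$, then (8) and (9) give

$$\int_\Omega\frac{\tilde q}p\le C_\eta\big(\eta_N^2+\Lambda^{-1/2}\log\Lambda\big)\int_{\mathcal A}\frac qp.$$

By Lemma 1, these lines contribute $o(1)$ to $\mathbf P_*(\Omega)$.

If $\nu>\Lambda^{1/8}$, then $\int_\Omega\tilde q/p\le C_\eta\log\Lambda\int_{\mathcal A}\tilde q/p$, and $\tau_1\nu\ge c_\eta\Lambda^{1/8}$ on $\mathcal A$. By Lemma 2(b), these lines contribute at most $C_\eta\Lambda^{-1/8}\log\Lambda=o(1)$.

On thin lines, $\Omega\subset D_r$ eventually. Combining (3), (5) and Lemma 6 gives

$$S\ge(1-C\eta)\big(V+cW-o(W)\big),$$

where $c$ and $C$ do not depend on $\eta$. For small $\eta$, this contradicts $S\le V\le W$. All three cases are impossible, which proves Theorem 1. ∎

## V. Conclusion

On a Rayleigh channel with one receive antenna, a fixed number of feedback bits removes any capacity advantage of higher-rank signaling. Beyond that number, the capacity problem is exactly the problem of choosing beams. Theorem 2 shows that $B_0\ge2$ and suggests that $B_0=2$, which we have not proved. Several receive antennas and finite input constellations are not treated here.

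## Appendix

### A. Proof of Lemma 1

By (2), no codeword is a convex combination of others. The forms $q-q_j$ are therefore nonzero and pairwise nonproportional. They are traceless, so they have real rank at least four and are irreducible. Outside a set of zero surface measure, $\partial R$ is thus smooth, with one active index and a nonzero gradient.

Let $D$ be a traceless Hermitian matrix supported on the range of $Q$, and put $d=h^\dagger Dh$. Then $d/p$ is bounded, and $Q\pm tD$ is admissible for small $t>0$. The first variation gives $\mathbf E[d1_R/p]=0$. Taking $D=\tilde Q-Q$ proves the first claim.

The second difference of $x\mapsto\log\max(x,z+m)$ at $p$, with step $td$, equals

$$\frac{(t|d|-|q-m|)_+}{z+m}-t^2\frac{d^2}{p^2}\big(1_R+o(1)\big),$$

where the $o(1)$ term is bounded and tends to zero almost everywhere. Its expectation is at most zero. Divide by $t^2$ and apply Fatou's lemma in normal coordinates along $\partial R$. This gives

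$$\int_{\partial R}\frac{d^2\gamma}{p|\nabla(q-m)|}\le\mathbf E\frac{d^21_R}{p^2}.\tag{10}$$

In an eigenbasis of $Q$, write $q=\sum_{i\le k}\kappa_i|y_i|^2$. Then

$$\sum_{i\ne l}\kappa_i|y_i\bar y_l|^2+\sum_i\kappa_i(|y_i|^2-q)^2=q\Big(\sum_i|y_i|^2-q\Big)=(k-1)f.$$

The left side is a sum of squares of admissible forms $d$. Summing (10) over them gives $S\le V$. ∎

### B. Proof of Lemma 2

We use three standard facts [11], [12].

1. A set of standard Gaussian measure $P\le1/2$ has Gaussian perimeter at least $cP\sqrt{\log(e/P)}$.
2. For a seminorm, $\mathbf P(\nu>t\,\mathbf E\nu)\le2e^{-ct^2}$ and $\mathbf P(\nu(h+x)<t\,\mathbf E\nu)\le Ct$ for every fixed $x$. Anderson's inequality reduces the second bound to $x=0$.
3. Let $\hat h$ be an independent copy of $h$, and put $h_\eta=h\cos\eta+\hat h\sin\eta$. Then $\mathbf E|g(h_\eta)-g(h)|\le\eta\sqrt\Lambda\,\mathbf E|\nabla g|$. If only $h'$ is rotated, $\Lambda$ may be replaced by $1$.

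Here $\mathbf E|\nabla g|$ is the total variation weighted by $\gamma$, including jumps.

We have $|\nabla q|\le2\sqrt q$ and $|\nabla\tilde q|\le2\sqrt{\tilde q}$. On $\partial R$ we also have $|\nabla(q-m)|\le4\sqrt q$. Lemma 1 and the Cauchy–Schwarz inequality give

$$\mathbf E\big[\|h\|\,|\nabla\psi|\big]\le\frac1W\Big(4S+2\,\mathbf E\frac{(\sqrt{q\tilde q}+\tilde q)1_R}p\Big)\le8.\tag{11}$$

Put $g=\tau_\Lambda\psi$, or $g=\mathbf E[\tau_1\psi\mid h']$ for the option $\lambda=1$. Then $\mathbf Eg\le1$ and $\sqrt\lambda\,\mathbf E|\nabla g|\le9$. With $P_s=\mathbf P(g>s)\le1/s$, fact 1 and the coarea formula yield

$$\int_0^\infty P_s\sqrt{\log(e/P_s)}\,ds\le C.$$

Hence $\mathbf E(g-K)_+\le C/\sqrt{\log K}$, which proves (a). Fact 2 gives $\mathbf E[\nu1_{g>s}]\le C(\mathbf E\nu)P_s\sqrt{\log(e/P_s)}$. Integrating in $s$ proves (b).

For (c), use a dyadic partition of unity in $\tau_\lambda$ to write $\psi=\sum_{i\ge0}g_i$, where $g_i\ge0$ is supported on $2^{-i-1}\le\tau_\lambda\le2^{1-i}$. By (11), $\sum_i2^{-i}\sqrt\lambda\,\mathbf E|\nabla g_i|\le C$. Let $\mathcal A_i=\{\nu<2^{1-i}\delta\,\mathbf E\nu\}$ and $\eta=2^{-i}\sqrt\delta$. Facts 2 and 3 give

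$$\mathbf E[g_i1_{\mathcal A_i}]\le\mathbf E|g_i(h_\eta)-g_i(h)|+\mathbf E[g_i(h)1_{\mathcal A_i}(h_\eta)]\le C\sqrt\delta\,\big(2^{-i}\sqrt\lambda\,\mathbf E|\nabla g_i|+\mathbf Eg_i\big).$$

Summing over $i$ proves (c). ∎

### C. Proof of Lemma 3

Split the codebook into two halves. The maximum $M'$ over one of them satisfies $\mathbf E\sqrt{M'}\ge\frac12\mathbf E\sqrt M$. Fact 2 then gives $\mathbf E\log(M/M')\le C$. Also $\mathbf EM\le C\Lambda\log N$, because $\mathbf Ee^{q_j/2\Lambda}\le2$. Summing (2) over the other half gives

$$\frac N2\,G\le\mathbf E\log\frac{z+M}{z+M'}\le C\,\frac{\Lambda\log N}{z+\Lambda}.\tag{12}$$

Let $0\preceq A\preceq I$ with $\operatorname{Tr}A\le2$, and put $a=h^\dagger Ah$. We claim that for each $\eta>0$, uniformly in $A$,

$$\mathbf P\big(a\ge(1+\eta)M,\ a\ge\eta\Lambda\big)\to0.\tag{13}$$

Append the random beam $v/|v|$, where $v=A^{1/2}g$ and $g$ is standard Gaussian. For fixed $h$, let $g_1$ be the component of $g$ along $A^{1/2}h$. Then $|v^\dagger h|^2=|g_1|^2a$. Given $g_1$, we have $|v|\le|g_1|+2$ with probability at least $1/2$. So with probability at least $c_\eta$, the beam has gain at least $a(1+\eta/2)/(1+\eta)$. On the event in (13), this raises the rate by at least $c_\eta\Lambda/(z+\Lambda)$. Thus (12) implies (13).

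(a) Take $A=Q+\tilde Q$. The event $R\cap\{\tilde q\ge\eta q,\ q\ge\eta\Lambda\}$ has vanishing $\mathbf P$-probability. By Lemma 2(a), it has vanishing $\mathbf P_*$-probability. Lemma 1 gives $\mathbf P_*(\tilde q<\eta q)\le\eta$. Since $\eta$ is arbitrary, (a) follows.

(b) We first note that $\mathbf E\|h\|\le C\sqrt\Lambda$. Otherwise Lemma 2(c), applied to $\nu=\|\cdot\|$, would contradict (a).

Let $x$ be one of the unit vectors in the statement. Write $h=\zeta x+h''$, where $\zeta$ and $h''$ are independent and $\zeta$ has variance $1/(x^\dagger\Sigma^{-1}x)\ge c\Lambda$. For fixed $K$, with probability bounded away from zero,

$$|\zeta|\ge K\sqrt\Lambda\quad\text{and}\quad\|h''\|+|x^\dagger h''|\le C\sqrt\Lambda.$$

On this event, $\|h\|\le|\zeta|(\|x\|+C/K)$ and $|x^\dagger h|\ge|\zeta|(1-C/K)$. By (13) with $A=xx^\dagger$, we get $\liminf\|x\|\ge1-2C/K$. Let $K\to\infty$. The convergence is uniform because the seminorms are 1-Lipschitz.

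(c) Let $t_i=4^{-i}$ for $1\le i\le\min(N-1,\log_{16}\Lambda)$. Compare with the codebook formed by $e_1$ and the beams $(e_1+t_ie_2)/\sqrt{1+t_i^2}$. The events

$$\{1\le|h_2|\le2,\ |h_2/h_1-t_i|\le t_i/4\}$$

are disjoint and have probability at least $c/(t_i^2\Lambda)$. On the $i$th event, $|h_1|\ge1$, and beam $i$ has gain at least $(1+t_i^2/4)|h_1|^2$. Each $i$ thus adds at least $c/\Lambda$ to the rate, and the number of indices tends to infinity. ∎

### D. Proof of Lemma 4

On a line, each form is $\phi=\kappa|\xi|^2+2\operatorname{Re}(\bar g\xi)+\phi(0)$. Put $\det\phi=\kappa\phi(0)-|g|^2$. Consider each $j$ for which $\phi=q-q_j$ changes sign, and let $d_j=-\det\phi>0$. On the zero set of $\phi$, we have $|\nabla\phi|^2=4d_j$.

If $p$ is not constant, let $t_-<1<t_+$ be the extreme values of $(z+q_j)/p$ on the Riemann sphere. Then $t_-\ge0$ and $d_j=(1-t_-)(t_+-1)\det p$. On $\{\phi\ge0\}$, define

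$$u_j=\frac{t_+-1}{4d_j}\log\Big(1+\frac\phi{(t_+-1)p}\Big).$$

The form $(t_+-1)p+\phi$ is the squared modulus of an affine function, and $\Delta\log p=4\det p/p^2$. Hence

$$-\Delta u_j=\frac1{(1-t_-)p^2}\ge\frac1{p^2}.$$

If $p$ is constant, put $u_j=\phi/(4d_jp)$. Then $-\Delta u_j=1/(p\max\phi)\ge1/p^2$.

In both cases, $u_j=0$ and $|\nabla u_j|=1/(p|\nabla\phi|)$ where $\phi=0$. Put $u=\min_ju_j$ on $R$. A minimum of supersolutions is a supersolution, so $\mu=-\Delta u-p^{-2}\ge0$. For almost every line, $|\nabla u|\,ds=d\sigma$ on the boundary. Green's formula gives (4).

Now define the linear map

$$\Xi(h)=Q^{1/2}b\otimes\tilde Q^{1/2}h+Q^{1/2}h\otimes\tilde Q^{1/2}b.$$

It is the $\xi$-derivative of $Q^{1/2}h\otimes\tilde Q^{1/2}h$, so $\Delta f=4|\Xi|^2$. For a small $\delta$, let $\mathcal G$ consist of those $h\in R$ for which:

(i) $\|h\|\le\sqrt\Lambda$;

(ii) the segments of length $\delta\|h\|$ from $h$ in the directions $\pm b,\pm ib$ lie in $R$;

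(iii) $|\Xi(h)|\ge\delta\|h\|\,|\Xi(b)|$.

By Lemma 3(a), condition (i) fails with $\mathbf P_*$-probability $o(1)$. Since $\mathbf E|\Xi|\ge c\sqrt\Lambda\,|\Xi(b)|$, Lemma 2(c) shows that (iii) removes at most a further $C\sqrt\delta$.

For (ii), let $\partial$ be the derivative in one of the four directions, and put $\tau=\sqrt\Lambda\,\tau_\Lambda$. By (11) and Lemma 2(b), $\int\tau\,|\partial(\psi\gamma)|\le C$. For almost every $h$ whose segment leaves $R$, the value $\psi\gamma(h)$ is at most the variation of $\psi\gamma$ along that segment. Since $\tau$ is 1-Lipschitz, Fubini's theorem shows that (ii) removes at most $C\delta$. Fix $\delta$ so that $\mathbf P_*(\mathcal G)\ge3/4$ eventually.

Let $h\in\mathcal G$, and center the line at $h$. For $\phi=q-q_j$ we have $|\kappa|\le1$ and $|g|\le2\sqrt q$. By (ii), $\phi>0$ at distance $\delta|g|/2$ in all four directions. This gives $\phi(0)\ge\delta|g|^2/3$, and so $d_j\le4\phi(0)/\delta$. Using $\log(1+x)\ge x/(1+x)$ and $\det p\le p$, we obtain

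$$\frac1{u_j}\le\frac{4d_jp}\phi+4\det p\le\frac{20p}\delta.$$

Finally, put $x=\sqrt{q(b)}$ and $y=\sqrt{\tilde q(b)q/\tilde q}$. The triangle inequality and (iii) give $|\Xi|\ge\sqrt{\tilde q}\max(|x-y|,\,2\delta xy)$. This is at least $c\sqrt{\tilde q}$ when $\max(x,y)\ge1/20$, which proves (5). ∎

### E. Proof of Lemma 5

If $h$ and $h+\xi b$ both lie in $R$, then $\sqrt{0.9}\,|\xi|\le2\|h\|+|\xi|/\sqrt2$, so $|\xi|\le8.3\|h\|$. Thus $q$ and $p$ vary by bounded factors on the section. The section also lies in the disc of radius $t=10\|h\|$ about $h_0$.

Define

$$V_1=\int_Rp^{-2},\qquad \alpha=\frac{V_1\det p}\pi,\qquad\beta=\frac1{4\pi}\int_R\Delta\log(z+m).$$

The metric $|d\xi|/p$ is a round sphere of area $\pi/\det p$, or is flat. Its isoperimetric inequality reads $(\int_{\partial R}ds/p)^2\ge4\pi V_1(1-\alpha)$. The divergence theorem gives $\int_{\partial R}|\nabla(q-m)|\,ds/p=4\pi(\beta-\alpha)$. The function $\log(z+m)$ is subharmonic and grows like $\log|\xi|^2$, so $\beta\le1$. By Cauchy–Schwarz and (4),

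$$\mu(R)=\int d\sigma-V_1\ge V_1\Big(\frac{1-\alpha}{\beta-\alpha}-1\Big)\ge V_1\Big(\frac1\beta-1\Big).\tag{14}$$

To bound $\beta$, write $|h_0+\xi b|_m=|\xi|\,v(1/\xi)$, where $v(w)=|b+wh_0|_m$. On $|w|=1/t$ we have $v(0)\le v\le6/5$, so $m\le144\,q(h)$ on $|\xi|=t$. Convexity of $v$ gives $t\,\partial_t\log\sqrt m\le v(0)/v$ on this circle. The flux through the circle therefore yields

$$\beta\le\frac{144q}{z+144q}\Big(1-\frac56J\Big),\qquad J=J\Big(\frac h{10\|h\|}\Big)\le\frac15.$$

It follows that $(q/p)(1/\beta-1)\ge c(z/p+J)$ at every point $h$ of the section.

If $\tilde q(b)q\le\tilde q/400$ at some point of the section, then $\tilde q$ also varies by a bounded factor, and (14) bounds $\int f\,d\mu$ from below. Otherwise (5) applies at every point of $\mathcal G$ on the line. In either case, (4) gives

$$\int f\,d\sigma\ge\int_R\frac{\tilde q}p\Big(\frac qp+c\,1_{\mathcal G}\Big(\frac zp+J\Big)\Big).$$

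For each $h$ in the section, the infimum of $\gamma$ over the section is at least $(1-C\omega(h))\gamma(h)$. Now (3) and $S\le V$ give (6). ∎

### F. Proof of Lemma 6

Choose $r\in\{t,8t\}$ so that a minimizer of $|\Xi|$ is at distance at least $r/2$ from $D_{2r}\setminus D_r$. Put $\bar f=\sup_{D_{4r}}f$.

At the center, $q\le r^2$. On $\partial D_{4r}$ we have $q\ge8r^2$, and $\tilde q$ is subharmonic. Hence $f\le\bar f/8$ at the center, which forces $\sup_{D_{4r}}|\Xi|\ge c\sqrt{\bar f}/r$. Since $\Xi$ is affine in $\xi$, our choice of $r$ gives $\Delta f\ge c\bar f/r^2$ on $D_{2r}\setminus D_r$. Rescale $\xi$ so that $r=1$.

Fix smooth functions $\chi_1,\chi_2$ with values in $[0,1]$, where $\chi_i=0$ on $D_i$ and $\chi_i=1$ outside $D_{i+1}$. Let $v\ge0$ solve

$$-\Delta v=\|\Delta\chi_2\|_\infty1_R\ \text{ in }D_5,\qquad v=0\ \text{ on }\partial D_5.$$

Since $\int_{R\cap D_5}|\xi-\xi'|^{-1}d\xi'\le C\sqrt{a_0}$, we have $v+|\nabla v|\le C\sqrt{a_0}$ on $D_2$.

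Put $\Theta=\chi_2+\chi_1v$. Then $\Delta\Theta\le0$ on $R\cap(D_4\setminus D_2)$, and $\Delta\Theta\le C\sqrt{a_0}$ on $D_2\setminus D_1$. For small $a_0$, the function

$$\varphi=(f-\bar f\Theta)_+\,1_{D_4}$$

is therefore subharmonic on $R$. It equals $f$ on $D_1$, vanishes outside $D_3$, and satisfies $0\le\varphi\le f$. Apply (4) with a smooth convex approximation of the positive part, and discard the remaining nonnegative terms. ∎

### G. Proof of Theorem 2

Put $z=1/\rho$ and $F(s)=1-e^{-s}$. We may take $\operatorname{Tr}Q_j=1$. Let $F_j$ be the distribution function of $q_j$. The rate equals $\int_0^\infty\mathbf P(M>s)(z+s)^{-1}ds$.

The Gaussian correlation inequality [13] states that symmetric convex sets are positively correlated under a centered Gaussian law. It gives $\mathbf P(M\le s)\ge\prod_jF_j(s)$. Antenna selection has distribution function $F^N$, which gives the stated formula. It therefore suffices to prove

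$$\int_0^\infty\frac{\prod_jF_j-F^N}{z+s}\,ds\ge0.\tag{15}$$

*Shape of one factor.* Fix $j$ with $F_j\ne F$, and put $d=F_j-F$, so that $\int d=0$. The variable $q_j$ is a weighted sum of independent exponentials, so $1-F_j$ is log-concave. Thus $1-F_j(s)=e^{-sk(s)}$ with $k$ nondecreasing. Jensen's inequality gives $k(1)\le1$. Hence $d$ changes sign once, from negative to positive, at some $s_0\ge1$.

By [14], the minimum of $F_j(1)$ over all $Q_j$ is attained by equal power on a subset of the antennas. A gamma law has median below its mean [15], so $F_j(1)\ge1/2$. For $s\ge1$, it follows that

$$-d\le2^{-s}-e^{-s}\le0.135,\qquad F/F_j\le1.27.$$

Let $\alpha=\int d_+=\int d_-$. On $(0,s_0)$, the function $d_-(s)/s=\int_{k(s)}^1e^{-ts}dt$ decreases. On $(s_0,\infty)$, the function $e^sd_+(s)$ increases. So $d_-/\alpha$ is stochastically smaller than the density $2s/s_0^2$ on $(0,s_0)$, and $d_+/\alpha$ is stochastically larger than the density $e^{s_0-s}$ on $(s_0,\infty)$. Therefore

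$$\sigma_2:=\int s\,d(s)\,ds\ge\tfrac43\alpha,\qquad\int_1^{s_0}d_-\le(1-s_0^{-2})\alpha,\qquad\int d_+^2\le\int e^{-s}d_+\le\tfrac12e^{-s_0}\alpha.\tag{16}$$

*Reduction to one factor.* Put $\hat d_j=d$ for $s\le1$ and $\hat d_j=F\log(F_j/F)$ for $s>1$, with $\hat d_j=0$ if $F_j=F$. Then

$$\prod_jF_j-F^N\ge F^{N-1}\sum_j\hat d_j.$$

For $s\le1$ this holds because every $F_j\le F$. For $s>1$ it follows from $x\ge1+\log x$.

Put $w(s)=F(s)^3/s$. The function $\hat d_j$ has the sign of $d$, and $F^{N-4}s/(z+s)$ is increasing. So (15) follows once we show that $\int w\hat d_j\ge0$.

For $s>1$, we have $d-\hat d_j\le d^2/(2\min(F,F_j))$ and $F^2/(2s)\le0.204$. By (16),

$$\int w\,(d-\hat d_j)\le0.0376\,(1-s_0^{-2}+s_0^{-1})\,\alpha\le0.047\,\alpha<0.0353\,\sigma_2.\tag{17}$$

*The main term.* Let

$$g(s)=\int_s^\infty d-d(s)=1-F_j(s)-\int_s^\infty(1-F_j).$$

Log-concavity gives $g\ge0$. Computing the second and third moments of $q_j$ gives $\int g=\sigma_2$ and $\int sg=\sigma_2-\sigma_3\le\sigma_2$. Here $\sigma_i$ is the $i$th elementary symmetric function of the eigenvalues of $Q_j$. Integration by parts gives $\int wd=\int\Phi g$, where

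$$\Phi(x)=\int_0^\infty w'(x+s)e^{-s}ds=e^x\big[E_1(x)-3E_1(2x)+3E_1(3x)-E_1(4x)\big]-w(x).$$

We claim that

$$\Phi(x)\ge0.166-0.13x\qquad(x\ge0).\tag{18}$$

For $x\ge2.6$, this follows from $w'(s)\ge-s^{-2}$. At $x=0,0.1,\dots,2.6$, direct evaluation shows that the two sides differ by more than $0.003$. The two smallest margins occur at $\Phi(0)=0.16990$ and $\Phi(1.1)=0.02719$.

To pass between grid points, write $w(s)=s^2\,\mathbf Ee^{-sU}$, where $U$ is a sum of three independent uniform variables on $[0,1]$. This gives $w''\le2$, and hence $\Phi''\le2$. Interpolation therefore loses at most $0.0025$, which proves (18).

Thus $\int wd\ge0.036\,\sigma_2$. Together with (17), this proves (15).

*One bit.* By the correlation inequality, two orthogonal beams are optimal among beamforming codebooks. Compare them with $Q_1=e_1e_1^\dagger$ and $Q_2=(e_2e_2^\dagger+e_3e_3^\dagger)/2$. As $\rho\to\infty$, the advantage of this codebook tends to

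$$\int_0^\infty\frac{(1-e^{-s})\big((1+2s)e^{-2s}-e^{-s}\big)}s\,ds=\frac13-\log\frac43>0.\qquad∎$$
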